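\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\dkl}[2]{D_{\mathrm{kl}}\left(#1 \,\|\, #2\right)}

\title{A short proof of the lower bound in time-uniform estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a one-paragraph proof of Duchi and Haque's lower bound for
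  time-uniform testing, the theorem behind their
  $\Omega(\sqrt{n^{-1}\log\log n})$ bound for estimation. The proof applies
  the data processing inequality to the position of the first $1$ that the
  test outputs and then sums the harmonic series. It keeps the original
  constant and adds no assumptions. We also correct an index in the printed
  statement, which is false without the correction. Applied directly to
  estimators, the same argument improves the constant in the estimation
  bound by a factor of $\sqrt{2}$.
\end{abstract}

\section{Introduction}

Consider i.i.d.\ observations $X_1, X_2, \dots$ from an unknown member $P$ of
a family $\cP$, and a real parameter $\theta(P)$. Fix $\alpha \in [0,1)$ and
$t : \N \to \R_+$. Following \citet{DuchiHa24}, we call the estimates
$\hat\theta_n = \hat\theta_n(X_{1:n})$ an \emph{$(\alpha,t(\cdot))$-estimator}
when, under every $P \in \cP$,
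\begin{equation}
  \label{eq:estimator}
  \P\left(|\hat\theta_n - \theta(P)| \le t(n) \text{ for all } n \in \N\right)
  \ge 1-\alpha .
\end{equation}
The question is how quickly $t$ can decay.

Guarantees of this form go back to the confidence sequences of
\citet{DarlingRo67}, and in standard problems they are available with $t(n)$
of order $\sqrt{n^{-1}\log\log n}$ \citep{HowardRaMcSe21}. \citet{Farrell64}
showed that sequential tests in exponential families must pay the iterated
logarithm. \citet{DuchiHa24} obtain a lower bound for general models from one
theorem on recovering an infinite binary sequence bit by bit, a testing
problem that \citet{ChenFeWa25} also use to study stochastic gradient methods.
The original proof conditions on the earlier bits being correct and averages
over the later ones. It then combines Le Cam's method and the
Bretagnolle--Huber inequality with a bound on the divergence between
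conditioned distributions, selects a hard prefix by induction, and bounds the
sum of the conditional errors.

Our proof uses none of these steps. It considers only the zero sequence and
the sequences containing a single $1$. The events that the test outputs its
first $1$ in position $k$ are disjoint, and the $k$th of them is likely when
the true sequence has its $1$ there. If the test uses too few samples, this
event still has probability at least of order $1/k$ under the zero sequence.
These probabilities cannot have a finite sum.

Comparing disjoint events under one reference distribution is an old idea. It
is a standard way to prove Fano's inequality \citep{GerchinovitzMeSt20}, and
the change of measure we use is routine in bandit lower bounds
\citep{KaufmannCaGa16}. The closest earlier argument is the proof of
Farrell's bound by \citet{ChenLi15}, who sum the null probabilities that a
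stopping time falls in disjoint windows. \citet{AgrawalRaRa25} prove a bound
of this kind for composite nonparametric hypotheses, and \citet{Orabona26}
obtains a sharp one for bounded means by applying Fano's inequality across
scales. These results concern the expected stopping time of a single test, and
their proofs must first show that the stopped experiment separates the scales.
Our contribution is a choice of events that are disjoint by definition, which
gives the whole theorem of Duchi and Haque from one application of data
processing.

\paragraph{Notation}
Let $\cV = \{0,1\}^{\N}$, let $v_{1:k}$ be the first $k$ coordinates of
$v \in \cV$, and let $\zero \in \cV$ be the zero sequence. Tests and
estimators may depend on a random seed $U$, shared across time, that is
independent of the data and has a fixed law. Given a distribution $P_v$, we
write $\P_v$ for the law of $(U, X_1, X_2, \dots)$ when the $X_i$ are i.i.d.\
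from $P_v$, and $\P_v^n$ for the law of $(U, X_{1:n})$. We use two textbook
properties of the KL-divergence. The first is additivity,
$\dkl{\P_v^n}{\P_{v'}^n} = n\dkl{P_v}{P_{v'}}$. The second is data processing:
for an event $A$ with $q = Q(A)$ and $p = P(A)$,
\begin{equation}
  \label{eq:dpi}
  \dkl{Q}{P} \ge q\log\frac{q}{p} + (1-q)\log\frac{1-q}{1-p}.
\end{equation}

\section{A lower bound for sequential testing}

Fix a family $\{P_v\}_{v\in\cV}$ and sample sizes $n_k \in \N$, which need not
be monotone. The definitions in this section are those of \citet{DuchiHa24}.

\begin{definition}
  An \emph{$(\alpha,\{n_k\})$-test} consists of functions
  $\hat V_k = \hat V_k(U, X_{1:n_k}) \in \{0,1\}$, $k \in \N$, such that
  $\P_v(\hat V_k = v_k \text{ for every } k) \ge 1-\alpha$ whatever the
  sequence $v \in \cV$.
\end{definition}

\subsection{From estimators to tests}

A family $\{P_v\} \subset \cP$ has \emph{parameter separation} $\{\delta_k\}$
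if $v_{1:k} \ne v'_{1:k}$ implies
$|\theta(P_v) - \theta(P_{v'})| \ge \delta_k$. We recall Duchi and Haque's
reduction, which we need only for Corollary~\ref{cor:estimation}.

\begin{proposition}
  \label{prop:reduction}
  Let $\{P_v\} \subset \cP$ have parameter separation $\{\delta_k\}$, and let
  $t(n_k) < \delta_k/2$ for all $k$. Any $(\alpha,t(\cdot))$-estimator then
  yields an $(\alpha,\{n_k\})$-test.
\end{proposition}
\begin{proof}
  Let $d_k$ be the distance from $\hat\theta_{n_k}$ to the set
  $\{\theta(P_{v'}) : v'_k = 1\}$, and set $\hat V_k = 1$ exactly when
  $d_k \le t(n_k)$. On the event in \eqref{eq:estimator} for $P = P_v$, we have
  $d_k \le t(n_k)$ if $v_k = 1$, and $d_k \ge \delta_k - t(n_k) > t(n_k)$ if
  $v_k = 0$.
\end{proof}

\subsection{The sample sizes that a test requires}

The family has \emph{distribution closeness} $\{\Delta_k\}$ if
$v_{1:k} = v'_{1:k}$ implies $\dkl{P_v}{P_{v'}} \le \Delta_k$. We include the
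index $k = 0$, which imposes no restriction because $\Delta_0 = \infty$ is
allowed.

\begin{theorem}[Duchi and Haque]
  \label{thm:main}
  Every $(\alpha,\{n_k\})$-test for a family with distribution closeness
  $\{\Delta_k\}$ satisfies
  \begin{equation*}
    n_k \Delta_{k-1} > (1-\alpha)\log k
    \quad \text{for infinitely many } k .
  \end{equation*}
\end{theorem}

The statement in \citet[Section 2.2]{DuchiHa24} has $\Delta_k$ in place of
$\Delta_{k-1}$. Their bound on the $k$th conditional error, however, applies
closeness to sequences that share only $k-1$ coordinates, so
Theorem~\ref{thm:main} is what their proof establishes. Equivalently, one may
keep their statement and require agreement in $k-1$ coordinates when defining
$\Delta_k$. Proposition~\ref{prop:sharp} shows that the statement is false
without one of these changes. Their corollary for estimation takes the
following form.

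\begin{corollary}
  \label{cor:estimation}
  Let $\{P_v\} \subset \cP$ have parameter separation $\{\delta_k\}$ and
  distribution closeness $\{\Delta_k\}$, and let an
  $(\alpha,t(\cdot))$-estimator exist. Then for infinitely many $k$, every $n$
  with $n\Delta_{k-1} \le (1-\alpha)\log k$ satisfies $t(n) \ge \delta_k/2$.
\end{corollary}
\begin{proof}
  Otherwise, for some $m$ and each $k \ge m$, there is an $n_k$ with
  $n_k\Delta_{k-1} \le (1-\alpha)\log k$ and $t(n_k) < \delta_k/2$. For $k<m$,
  set $n_k = n_m$ and replace $\delta_k$ by $\delta_m$, which is still a valid
  separation. The test from Proposition~\ref{prop:reduction} contradicts
  Theorem~\ref{thm:main}.
\end{proof}

The proof of the theorem uses inequality~\eqref{eq:dpi} in the following form.

\begin{lemma}
  \label{lemma:change}
  Let $\beta > 0$ and $s \ge 1$. If $Q(A) \ge \beta$ and
  $\dkl{Q}{P} \le \beta\log s$, then $P(A) \ge \beta/(es)$.
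\end{lemma}
\begin{proof}
  The last term in \eqref{eq:dpi} is at least $(1-q)\log(1-q) \ge -q$. Hence
  $q\log s \ge \dkl{Q}{P} \ge q\log(q/p) - q$, that is, $p \ge q/(es)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose instead that $n_k\Delta_{k-1} \le (1-\alpha)\log k$ for all
  $k \ge m$. Let $v^k \in \cV$ have its only $1$ in position $k$. The events
  \begin{equation*}
    A_k = \{\hat V_m = \dots = \hat V_{k-1} = 0,\ \hat V_k = 1\},
    \qquad k \ge m,
  \end{equation*}
  are disjoint, and $\P_{v^k}(A_k) \ge 1-\alpha$ by the definition of a test.
  The event $A_k$ depends only on $(U, X_{1:n_j})$, where $n_j$ is the largest
  of $n_m, \dots, n_k$. Because $j \le k$, the sequences $v^k$ and $\zero$
  agree in their first $j-1$ coordinates, so
  \begin{equation*}
    \dkl{\P_{v^k}^{n_j}}{\P_{\zero}^{n_j}}
    \le n_j\Delta_{j-1} \le (1-\alpha)\log j \le (1-\alpha)\log k .
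  \end{equation*}
  Lemma~\ref{lemma:change} now gives the contradiction
  \begin{equation*}
    1 \ge \sum_{k\ge m}\P_{\zero}(A_k)
    \ge \sum_{k \ge m}\frac{1-\alpha}{ek} = \infty. \qedhere
  \end{equation*}
\end{proof}

The same events give the quantitative inequality with which the original proof
ends. Let $n_k$ be nondecreasing, as it implicitly is there, take $m=1$, and
apply Lemma~\ref{lemma:change} with $s = \exp(n_k\Delta_{k-1}/(1-\alpha))$
whenever this is finite. Each $A_k$ is an error under $\P_\zero$, so
\begin{equation*}
  \sum_{k=1}^\infty \exp\left(-\frac{n_k\Delta_{k-1}}{1-\alpha}\right)
  \le \frac{e}{1-\alpha}\sum_{k=1}^\infty \P_\zero(A_k)
  \le \frac{e\,\alpha}{1-\alpha}.
\end{equation*}
The original argument has the constant $4$ in place of $e$.

\section{Consequences for estimation}

Duchi and Haque apply their theorem by embedding $\cV$ in the parameter space
as a Cantor set, where the corrected index would cost a constant factor. We
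avoid both the embedding and the loss, because the coverage events of an
estimator are themselves disjoint for well-separated parameters.

\begin{proposition}
  \label{prop:lil}
  Let $\cP$ contain a path $\{P_h\}_{0 \le h \le r}$, $r > 0$, such that for
  some $0 < M < \infty$,
  \begin{equation*}
    \theta(P_h) = \theta(P_0) + h + o(h)
    \quad\text{and}\quad
    \dkl{P_h}{P_0} \le Mh^2 + o(h^2)
    \quad\text{as } h \downarrow 0 .
  \end{equation*}
  If an $(\alpha,t(\cdot))$-estimator exists, then
  \begin{equation*}
    L := \limsup_{n\to\infty}\, t(n)\sqrt{\frac{n}{\log\log n}}
    \ge \sqrt{\frac{1-\alpha}{4M}} .
  \end{equation*}
\end{proposition}
\begin{proof}
  If not, choose $c$ with $2L < c < \sqrt{(1-\alpha)/M}$ and an integer
  $R \ge 2$ with $2L/c < 1 - R^{-1/2}$. For large $k$, set
  \begin{equation*}
    n_k = R^k, \qquad h_k = c\sqrt{\frac{\log k}{n_k}}, \qquad
    \theta_k = \theta(P_{h_k}).
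  \end{equation*}
  Then $h_k \downarrow 0$, $h_{k+1}/h_k \to R^{-1/2}$, and
  $\log\log n_k \sim \log k$. It follows that
  \begin{equation*}
    2t(n_k) \le \big(2L/c + o(1)\big)h_k
    \quad\text{and}\quad
    \inf_{l > k}\,(\theta_k - \theta_l) \ge \big(1 - R^{-1/2} - o(1)\big)h_k,
  \end{equation*}
  while $n_k\dkl{P_{h_k}}{P_0} \le (Mc^2 + o(1))\log k$. So for some $m$ and
  all $l > k \ge m$,
  \begin{equation}
    \label{eq:separated}
    \theta_k - \theta_l > 2t(n_k)
    \quad\text{and}\quad
    n_k\dkl{P_{h_k}}{P_0} \le (1-\alpha)\log k .
  \end{equation}
  For $k \ge m$ define
  \begin{equation*}
    A_k = \{|\hat\theta_n - \theta_k| \le t(n) \text{ for all } n \le n_k\}.
  \end{equation*}
  These events are disjoint, since by \eqref{eq:separated} the estimate
  $\hat\theta_{n_k}$ cannot be within $t(n_k)$ of both $\theta_k$ and
  $\theta_l$. Moreover, $A_k$ depends only on $(U,X_{1:n_k})$ and
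  $\P_{h_k}(A_k) \ge 1-\alpha$. Lemma~\ref{lemma:change} gives
  $\P_0(A_k) \ge (1-\alpha)/(ek)$, and summing over $k$ is again a
  contradiction.
\end{proof}

In particular, $t(n) \ge \sqrt{(1-\alpha)\log\log n/(8Mn)}$ infinitely often,
which is the bound in \citet[Section 3]{DuchiHa24}, with a factor of $\sqrt2$
to spare. Their argument uses
$\dkl{P_\theta}{P_{\theta'}} \le M(\theta-\theta')^2$ for pairs of parameters
throughout an interval, and this implies our hypothesis.

\begin{example}[Regular parametric models]
  Suppose that
  $\dkl{P_{\theta_0+h}}{P_{\theta_0}} = \frac12 I h^2 + o(h^2)$ with
  $0 < I < \infty$, as in smooth location families and generalized linear
  models with Fisher information $I$ at $\theta_0$. Taking $M = I/2$ gives
  $L \ge \sqrt{(1-\alpha)/(2I)}$. For the mean of $\normal(\theta,\sigma^2)$,
  this is $L \ge \sigma\sqrt{(1-\alpha)/2}$.
\end{example}

\begin{example}[Nuisance parameters]
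  Suppose that $\cP$ contains a submodel with
  $\theta(P_h) = \theta(P_0) + \sigma^2 h + o(h)$ and
  $\dkl{P_h}{P_0} = \frac12\sigma^2h^2 + o(h^2)$, where $\sigma > 0$. These are
  the usual expansions when the score of the submodel is the influence function
  of $\theta$ and has variance $\sigma^2$. Reparametrizing by $\sigma^2 h$ gives
  $M = 1/(2\sigma^2)$, and so $L \ge \sigma\sqrt{(1-\alpha)/2}$.
\end{example}

\section{Sharpness of the statements}

One example shows both that Theorem~\ref{thm:main} has the right order and
that its index cannot be raised from $k-1$ to $k$.

\begin{proposition}
  \label{prop:sharp}
  For each $\alpha \in (0,1)$ there are a family with distribution closeness
  $\{\Delta_k\}$ and an $(\alpha,\{n_k\})$-test for it such that
  $n_k\Delta_{k-1} \sim 16\log k$ and $n_k\Delta_k \to 0$.
\end{proposition}
\begin{proof}
  Let $P_v$ be the law on $\R^{\N}$ with independent coordinates, the $i$th
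  being $\normal(v_i/\sqrt{i!},1)$. If $v_{1:k} = v'_{1:k}$, then
  \begin{equation*}
    \dkl{P_v}{P_{v'}} \le \frac12\sum_{i>k}\frac{1}{i!}
    \le \frac{1}{(k+1)!} =: \Delta_k .
  \end{equation*}
  Take $n_k = \lceil 8\,k!\log(2k^2/\alpha)\rceil$, and set $\hat V_k = 1$
  exactly when the $k$th coordinates of $X_1,\dots,X_{n_k}$ have average
  greater than $1/(2\sqrt{k!})$. By the Gaussian tail bound,
  \begin{equation*}
    \P_v(\hat V_k \ne v_k) \le \exp\left(-\frac{n_k}{8\,k!}\right)
    \le \frac{\alpha}{2k^2}.
  \end{equation*}
  These errors sum to less than $\alpha$, so $\{\hat V_k\}$ is an
  $(\alpha,\{n_k\})$-test. Finally,
  $n_k\Delta_{k-1} = n_k/k! \sim 16\log k$ and
  $n_k\Delta_k = n_k\Delta_{k-1}/(k+1) \to 0$.
\end{proof}

The order of the arguments of the divergence in Proposition~\ref{prop:lil} also
matters. The corresponding proposition of \citet{DuchiHa24} displays only a
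bound on $\dkl{P_0}{P_h}$, and this alone is not enough. For $0 \le h \le 1/2$,
let $P_h$ put mass $h^2$ at $h$ and the rest at $0$, and let
$\theta(P_h) = h$. Then $\dkl{P_0}{P_h} = -\log(1-h^2) \le 2h^2$. Take
$\alpha \in (0,1)$, $\hat\theta_n = \max_{i \le n} X_i$, and
$t(n) = \sqrt{\log(1/\alpha)/n}$. The estimator is exact when $h = 0$. When
$h>0$, its error ever exceeds $t(n)$ only if $X_1 = \dots = X_N = 0$, where $N$
is the least integer with $Nh^2 > \log(1/\alpha)$. This has probability
$(1-h^2)^N < \alpha$, so \eqref{eq:estimator} holds with no iterated logarithm.

\begin{thebibliography}{10}

\bibitem[Agrawal et~al.(2025)]{AgrawalRaRa25}
Shubhada Agrawal, Ashwin Ram, and Aaditya Ramdas.
\newblock On stopping times of power-one sequential tests: Tight lower and
  upper bounds.
\newblock \emph{arXiv:2504.19952}, 2025.

\bibitem[Chen et~al.(2025)]{ChenFeWa25}
Kang Chen, Yasong Feng, and Tianyu Wang.
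\newblock Revisiting stochastic gradient descent for strongly convex
  objectives: Tight uniform-in-time bounds.
\newblock \emph{arXiv:2508.20823}, 2025.

\bibitem[Chen and Li(2015)]{ChenLi15}
Lijie Chen and Jian Li.
\newblock On the optimal sample complexity for best arm identification.
\newblock \emph{arXiv:1511.03774}, 2015.

\bibitem[Darling and Robbins(1967)]{DarlingRo67}
Donald~A. Darling and Herbert Robbins.
\newblock Confidence sequences for mean, variance, and median.
\newblock \emph{Proceedings of the National Academy of Sciences},
  58(1):66--68, 1967.

\bibitem[Duchi and Haque(2024)]{DuchiHa24}
John Duchi and Saminul Haque.
\newblock An information-theoretic lower bound in time-uniform estimation.
\newblock In \emph{Proceedings of the Thirty Seventh Conference on Learning
  Theory}, PMLR 247:1486--1500, 2024.
\newblock arXiv:2402.08794.

\bibitem[Farrell(1964)]{Farrell64}
Roger~H. Farrell.
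\newblock Asymptotic behavior of expected sample size in certain one sided
  tests.
\newblock \emph{Annals of Mathematical Statistics}, 35(1):36--72, 1964.

\bibitem[Gerchinovitz et~al.(2020)]{GerchinovitzMeSt20}
S\'ebastien Gerchinovitz, Pierre M\'enard, and Gilles Stoltz.
\newblock Fano's inequality for random variables.
\newblock \emph{Statistical Science}, 35(2):178--201, 2020.

\bibitem[Howard et~al.(2021)]{HowardRaMcSe21}
Steven~R. Howard, Aaditya Ramdas, Jon McAuliffe, and Jasjeet Sekhon.
\newblock Time-uniform, nonparametric, nonasymptotic confidence sequences.
\newblock \emph{Annals of Statistics}, 49(2):1055--1080, 2021.

\bibitem[Kaufmann et~al.(2016)]{KaufmannCaGa16}
Emilie Kaufmann, Olivier Capp\'e, and Aur\'elien Garivier.
\newblock On the complexity of best-arm identification in multi-armed bandit
  models.
\newblock \emph{Journal of Machine Learning Research}, 17(1):1--42, 2016.

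\bibitem[Orabona(2026)]{Orabona26}
Francesco Orabona.
\newblock Optimal priors for betting tests with bounded payoffs: An exact
  expected-time characterization.
\newblock \emph{arXiv:2610.25821}, 2026.

\end{thebibliography}

\end{document}
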